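\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\coker}{\operatorname{coker}}
\DeclareMathOperator*{\Tr}{Tr}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\inv}{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
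\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Lifting orthogonal units and $p$-permutation equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $k$ a field of characteristic $p$. We determine the kernel, image and cokernel of the Lefschetz homomorphism $\Lambda:\calE_k(G)\to O(T(kG))$ from endotrivial complexes to orthogonal units of the trivial source ring. The cokernel is an explicit product indexed by the conjugacy classes of noncyclic $p$-subgroups of $G$, and it vanishes when $k=\F_2$. As an application, we obtain for every prime $p$ a $p$-permutation autoequivalence of a principal block which is induced by no splendid Rickard complex. We also construct two $2$-blocks which are $2$-permutation equivalent but not splendidly Rickard equivalent.
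\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $k$ a field of characteristic $p>0$. A bounded complex $C$ of $p$-permutation $kG$-modules is \textit{endotrivial} if $C^*\otimes_k C\simeq k[0]$. Miller introduced these complexes in \cite{Mi24} and showed that they induce splendid Rickard autoequivalences of $kG$. Their homotopy classes form a group $\calE_k(G)$, and the alternating sum of terms defines the \textit{Lefschetz homomorphism} $\Lambda:\calE_k(G)\to O(T(kG))$ to the orthogonal unit group of the trivial source ring. Finding the image of $\Lambda$ is a test case for the problem of deciding which $p$-permutation equivalences come from splendid Rickard complexes. A necessary condition for membership in the image, Frobenius stability, is proved in \cite{Mi24}.

Miller later computed $\calE_k(G)$ and showed that $\Lambda$ is surjective for $p$-groups \cite{Mi25}. The closest work to ours is that of Mazza and Miller \cite{MM25}. Over $\F_2$, they prove surjectivity when a Sylow $2$-subgroup is dihedral or its normalizer controls fusion, and ask whether it always holds. For odd $p$, they prove surjectivity when $G$ is $p$-nilpotent or has cyclic Sylow $p$-subgroups, and give examples where it fails. They also find the kernel when $p=2$ or the Sylow $p$-subgroups are cyclic. The general kernel and image are left open there.

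We determine both, for all $G$ and $k$. Given a $p$-subgroup $P$, let $N_G^\circ(P)$ be the subgroup of $N_G(P)$ generated by the elements which fix a nonzero vector of the Frattini quotient $P/\Phi(P)$, and set
\[W_G(P):=N_G(P)/N_G^\circ(P).\]
Thus $W_G(1)=G$. If $P\neq1$ is cyclic, then $W_G(P)$ is the image of $N_G(P)$ in $\Aut(P/\Phi(P))=\F_p^\times$. Let $(B(S)^G)^\times$ be the group of $G$-stable units of the Burnside ring of a Sylow $p$-subgroup $S$. The h-marks $h_C$ and homology characters $\calH_C$ of an endotrivial complex are recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:A}
Let $G$ be any finite group and $k$ any field of characteristic $p$.
\begin{enumerate}
\item There is an explicit isomorphism
\[O(T(kG))\cong (B(S)^G)^\times\times\prod_{P\in[s_p(G)]}\Hom(W_G(P),k^\times).\]
\item The image of $\Lambda$ is the product of $(B(S)^G)^\times$ and the factors indexed by cyclic subgroups, including $P=1$. In particular, it is a direct factor, and
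\[\coker\Lambda\cong\prod_{P\in[s_p(G)]\text{ noncyclic}}\Hom(W_G(P),k^\times).\]
\item An endotrivial complex $C$ lies in $\ker\Lambda$ if and only if $\calH_C(1)=1$, all values of $h_C$ are even, and $h_C(P)\equiv h_C(\Phi(P))\pmod{2|W_G(P)|}$ for every cyclic $p$-subgroup $P\neq1$.
\end{enumerate}
\end{theorem}

Part (a) solves the coherence equations by which Boltje and Carman \cite{BC23} describe $O(T(kG))$. Part (b) shows that $\Lambda$ is always surjective over $\F_2$, which answers the question of Mazza and Miller.

We then return to blocks. It is noted in \cite{MM25} that no $p$-permutation equivalence was known which is not induced by a splendid Rickard complex, and the hope is expressed that orthogonal units might supply one. They do, by the following converse to Miller's induction theorem.

\begin{theorem}\label{thm:B}
Let $V$ be a finite faithful $\F_pG$-module, let $H=V\rtimes G$, and let $u\in O(T(kG))$. The $p$-permutation autoequivalence $\Ind_{\Delta H}^{H\times H}\Inf_G^H u$ of the block algebra $kH$ is the Lefschetz invariant of a splendid Rickard complex if and only if $u$ lies in the image of $\Lambda$.

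In particular, if $k$ contains a root of unity other than $1$, then some principal block over $k$ has a $p$-permutation autoequivalence which is induced by no splendid Rickard complex.
\end{theorem}

A stronger question, also recorded as open in \cite{MM25}, is whether $p$-permutation equivalent blocks must be splendidly Rickard equivalent. The answer is no.

\begin{theorem}\label{thm:C}
Let $k$ be algebraically closed of characteristic $2$. Let $\pi:\mathrm{A\Gamma L}_1(8)\to\F_4^\times$ be a surjective homomorphism, and set
\[G=\{(g,y)\in\GL_3(4)\times\mathrm{A\Gamma L}_1(8)\mid\det g=\pi(y)\}.\]
The two blocks of $kG$ lying over the faithful characters of $Z(\SL_3(4))$ are $2$-permutation equivalent, but not splendidly Rickard equivalent.
\end{theorem}

The neighboring notions have been separated before. McHugh \cite{McH25} found isotypic blocks which are not $p$-permutation equivalent, and Huang \cite{Hu26a} found Morita equivalent nilpotent blocks which are not globally isotypic. Our two blocks are Galois conjugate, as are those of \cite{McH25} and \cite{BK07}. The choice of $\SL_3$ was suggested by Park's example \cite{Pa10} of a gluing problem with more than one solution. We have no analogue of Theorem \ref{thm:C} for odd $p$. The defect groups in it are nonabelian, so it has no bearing on Brou\'e's conjecture.

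Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:decomp} proves Theorem \ref{thm:A}(a) by M\"obius inversion with transfer maps, and Section \ref{sec:image} proves the rest of Theorem \ref{thm:A}. Section \ref{sec:splendid} extracts endotrivial complexes from splendid Rickard complexes and proves Theorem \ref{thm:B}. Section \ref{sec:blocks} proves Theorem \ref{thm:C}.

\textbf{Notation:} Groups are finite, modules are finitely generated, and complexes are bounded. We write $s_p(G)$ for the set of $p$-subgroups of $G$ and $[s_p(G)]$ for a set of representatives of its conjugacy classes. The $p$-part of $g\in G$ is $g_p$, and $g$ is \textit{singular} if $g_p\neq1$. The one-dimensional module afforded by $\lambda\in\Hom(G,k^\times)$ is $k_\lambda$. Every such $\lambda$ is trivial on $p$-elements. A $(kG,kG)$-bimodule is a $k[G\times G]$-module via $(g,h)m=gmh\inv$. We write $M^*$ for the dual of a left module and $M^\circ$ for the dual of a bimodule, with its two sides exchanged.

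\section{Preliminaries}\label{sec:prelim}

\subsection{The trivial source ring}

Let $T(kG)$ be the split Grothendieck ring of $p$-permutation $kG$-modules, and let $O(T(kG))=\{u\mid uu^*=1\}$. On $p$-permutation modules, the Brauer construction $M\mapsto M(P)$ commutes with tensor products and duals. It satisfies $(kX)(P)\cong k[X^P]$, and $M(Q)(P)\cong M(P)$ when $Q\trianglelefteq P$. See \cite[Chapter 5]{L18}.

Suppose first that $k$ is algebraically closed, and let $(K,\calO,k)$ be a large enough $p$-modular system. Every $p$-permutation module lifts uniquely to a $p$-permutation module over $\calO$, and so has an ordinary character.

\begin{theorem}[{\cite[Theorem A]{BC23}}]\label{thm:BCA}
Sending $x\in T(kG)$ to the ordinary characters $\chi_P$ of the $x(P)$ is an injective ring homomorphism. Its image consists of the $G$-stable tuples $(\chi_P)_{P\in s_p(G)}$ of virtual characters of the groups $N_G(P)/P$ which are \textup{coherent}, that is,
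\begin{equation}\label{eq:coh}
\chi_P(g)=\chi_{P\langle g_p\rangle}(g)\quad\text{for all }P\in s_p(G)\text{ and }g\in N_G(P).
\end{equation}
\end{theorem}

By considering a maximal vertex, one sees that $x$ is a virtual projective module if and only if $\chi_P=0$ for all $P\neq1$. Hence a virtual character vanishing on singular elements is the character of a unique virtual projective module.

If $u\in O(T(kG))$, then the Brauer character of $u(P)$ is $\epsilon_P\rho_P$ for a sign $\epsilon_P$ and some $\rho_P\in\Hom(N_G(P),k^\times)$. Over an arbitrary field, we define $\epsilon_P$ and $\rho_P$ after extending scalars to the algebraic closure $\bar k$. We identify an element of $(B(S)^G)^\times$ with its marks. For odd $p$, this group is $\{\pm1\}$.

\begin{theorem}[{\cite[Theorem C]{BC23}}]\label{thm:BCC}
The map $u\mapsto((\epsilon_P),(\rho_P))$ is an isomorphism from $O(T(kG))$ onto the product of $(B(S)^G)^\times$ and the group of $G$-stable tuples $\rho_P\in\Hom(N_G(P),k^\times)$ satisfying \eqref{eq:coh}.
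\end{theorem}

\begin{remark}
The version for arbitrary $k$ follows from the version for $\bar k$. Indeed, for a $G$-set $X$, the semisimple quotient of $\End_{\F_pG}(\F_pX)$ is a product of matrix algebras over finite fields. The semisimple quotient of $\End_{kG}(kX)$ is therefore a product of matrix algebras over finite Galois extensions of $k$. So each indecomposable $p$-permutation $kG$-module becomes over $\bar k$ the multiplicity-free sum of one Galois orbit of indecomposables. Thus $T(kG)=T(\bar kG)^{\Aut(\bar k/k)}$. An orthogonal unit is Galois invariant exactly when every $\rho_P$ takes values in $k^\times$.
\end{remark}

\subsection{Endotrivial complexes}

If $C$ is endotrivial, then $C(P)$ has one-dimensional homology, concentrated in a degree $h_C(P)$. The group $N_G(P)$ acts on this homology by a character $\calH_C(P)$.

\begin{theorem}[{\cite[Sections 3, 4 and 7]{Mi24}}]\label{thm:Mi}
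Let $C$ be a complex of $p$-permutation $kG$-modules.
\begin{enumerate}
\item $C$ is endotrivial if and only if every $C(P)$ has one-dimensional total homology.
\item $h_C$ is additive and $\calH_C$ is multiplicative in $C\in\calE_k(G)$. If $h_C=0$, then $C\simeq k_\lambda[0]$ for some $\lambda$.
\item For endotrivial $C$, the unit $\Lambda(C)$ has $\epsilon_P=(-1)^{h_C(P)}$ and $\rho_P=\calH_C(P)$.
\item For endotrivial $C$, the character $\calH_C(P)\cdot\calH_C(1)\inv$ of $N_G(P)$ takes values in $\F_p^\times$. In particular, it is trivial if $p=2$.
\end{enumerate}
\end{theorem}

For odd $p$, a conjugation invariant function $f:s_p(G)\to\Z$ is a \textit{Borel--Smith function} if all of its values have the same parity and
\begin{equation}\label{eq:Borel}
f(Q)-f(P)=\sum_{Q<M<P}\big(f(M)-f(P)\big)\quad\text{whenever }Q\trianglelefteq P\text{ and }P/Q\cong C_p\times C_p.
\end{equation}
For $p=2$, the parity condition is replaced by congruences which we will not need. We use only that $P\mapsto\dim V^P$ is a Borel--Smith function for every virtual real representation $V$ of $G$ \cite[III.5]{tD87}.

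\begin{theorem}[{\cite{Mi25}}]\label{thm:class}
The functions $h_C$, for $C\in\calE_k(G)$, are exactly the Borel--Smith functions on $s_p(G)$.
\end{theorem}

\subsection{Equivalences of blocks}

A subgroup of $G\times G$ is \textit{twisted diagonal} if it has the form $\Delta_\varphi Q=\{(\varphi(x),x)\mid x\in Q\}$ for an injective homomorphism $\varphi:Q\to G$. A $p$-permutation bimodule has twisted diagonal vertices if and only if it is projective on each side.

Let $B,B'$ be direct factors of $kG$. A \textit{splendid Rickard complex} is a complex $\Gamma$ of $p$-permutation $(B',B)$-bimodules with twisted diagonal vertices such that $\Gamma\otimes_B\Gamma^\circ\simeq B'$ and $\Gamma^\circ\otimes_{B'}\Gamma\simeq B$. A \textit{$p$-permutation equivalence} is a virtual bimodule $\gamma$ of the same kind with $\gamma\cdot_B\gamma^\circ=[B']$ and $\gamma^\circ\cdot_{B'}\gamma=[B]$. The Lefschetz invariant $\Lambda(\Gamma)=\sum_i(-1)^i[\Gamma_i]$ is a $p$-permutation equivalence. The functor $\Ind_{\Delta G}^{G\times G}$ takes endotrivial complexes to splendid Rickard complexes, and orthogonal units to $p$-permutation equivalences \cite[Section 4]{Mi24}.

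\begin{theorem}[{\cite[Theorem 1.1]{BP20}}]\label{thm:BP}
Let $k$ be algebraically closed, and let $\gamma$ be a $p$-permutation equivalence between blocks $B'$ and $B$. There is an isomorphism $\varphi:S\to S'$ from a defect group of $B$ to a defect group of $B'$ such that $\gamma(\Delta_\varphi S)\neq0$ and $\varphi$ is an isomorphism of the fusion systems of $B$ and $B'$, for suitable maximal Brauer pairs.
\end{theorem}

\section{A decomposition of $O(T(kG))$}\label{sec:decomp}

\begin{definition}
Let $X$ be a finite $H$-set. A \textit{family} on $X$ is a conjugation invariant collection of characters $\alpha_x\in\Hom(H_x,k^\times)$ of the stabilizers. Its \textit{transfer} $\Tr_{x\in X}\alpha_x\in\Hom(H,k^\times)$ is the product of the transfers of the $\alpha_x$ from $H_x$ to $H$, over representatives $x$ of the $H$-orbits.
\end{definition}

Write $d(g,x)$ for the length of the $\langle g\rangle$-orbit of $x$. The usual formula for the transfer reads
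\begin{equation}\label{eq:tr}
\Big(\Tr_{x\in X}\alpha_x\Big)(g)=\prod_{x\in[\langle g\rangle\backslash X]}\alpha_x\big(g^{d(g,x)}\big).
\end{equation}
In particular, transfer commutes with restriction to subgroups of $H$.

\begin{lemma}\label{lem:fubini}
Let $X,Y$ be finite $H$-sets, $(\alpha_y)$ a family on $Y$, and $n:X\times Y\to\Z$ an $H$-invariant function. Then
\[\Tr_{x\in X}\Big(\Tr_{y\in Y}\alpha_y^{n(x,y)}\Big)=\Tr_{y\in Y}\alpha_y^{\sum_x n(x,y)},\]
where the inner transfer on the left is taken for the group $H_x$.
\end{lemma}
\begin{proof}
By \eqref{eq:tr}, the left side at $g$ is the product of $\alpha_y(g^{d(g,(x,y))})^{n(x,y)}$ over the $\langle g\rangle$-orbits on $X\times Y$. The orbit of $(x,y)$ has length $m\cdot d(g,y)$, where $m$ is the number of its members with second coordinate $y$. It therefore contributes $\alpha_y(g^{d(g,y)})^{m\,n(x,y)}$. Collecting the orbits above each orbit of $Y$ gives the right side.
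\end{proof}

Let $\mu$ be the M\"obius function of the poset $s_p(G)$. By a theorem of Hall, $\mu(Q,P)=(-1)^rp^{r(r-1)/2}$ if $\Phi(P)\leq Q\leq P$ and $[P:Q]=p^r$, and $\mu(Q,P)=0$ otherwise. For families $\psi,\rho$ on the $G$-set $s_p(G)$, define
\[\Sigma(\psi)_P:=\Tr_{Q\leq P}\psi_Q,\qquad\Psi(\rho)_P:=\Tr_{Q\leq P}\rho_Q^{\mu(Q,P)},\]
with transfers taken over the $N_G(P)$-set of subgroups of $P$. By Lemma \ref{lem:fubini}, $\Sigma$ and $\Psi$ are mutually inverse automorphisms of the group of families on $s_p(G)$.

\begin{prop}\label{prop:coh}
The family $\rho=\Sigma(\psi)$ is coherent if and only if every $\psi_P$ is trivial on $N_G^\circ(P)$.
\end{prop}
\begin{proof}
Suppose $M\trianglelefteq P$, and $g$ normalizes both groups and acts trivially on $P/M$. By \eqref{eq:tr},
\begin{equation}\label{eq:ratio}
\rho_P(g)\rho_M(g)\inv=\prod_Q\psi_Q\big(g^{d(g,Q)}\big),
\end{equation}
where $Q$ runs over the $\langle g\rangle$-orbits of subgroups of $P$ not contained in $M$. For each such $Q$, the element $g^{d(g,Q)}$ acts trivially on $Q/(Q\cap M)\neq1$. It therefore has eigenvalue $1$ on $Q/\Phi(Q)$, and lies in $N_G^\circ(Q)$.

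If every $\psi_Q$ is trivial on $N_G^\circ(Q)$, then \eqref{eq:ratio} is $1$. Taking $P=M\langle g_p\rangle$ gives coherence.

Conversely, suppose $\rho$ is coherent, and let $P$ be minimal such that $\psi_P$ is nontrivial on $N_G^\circ(P)$. Choose $g\in N_G(P)$ with eigenvalue $1$ on $P/\Phi(P)$ and $\psi_P(g)\neq1$. Passing to its $p'$-part, we may assume $g$ has order prime to $p$. There is a $g$-stable maximal subgroup $M<P$ such that $g$ acts trivially on $P/M$. By coprime action, there is some $y\in C_P(g)\setminus M$. The $p$-part of $yg$ is $y$, so coherence gives
\[\rho_M(g)=\rho_M(yg)=\rho_P(yg)=\rho_P(g).\]
By minimality of $P$, every factor of \eqref{eq:ratio} with $Q<P$ is $1$. Hence $\psi_P(g)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(a)]
By Theorem \ref{thm:BCC} and Proposition \ref{prop:coh}, the map $u\mapsto\big((\epsilon_P),\Psi(\rho)\big)$ is an isomorphism of the required form.
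\end{proof}

\section{The image and kernel of $\Lambda$}\label{sec:image}

\subsection{The local homology of an endotrivial complex}

For a maximal subgroup $M$ of a $p$-subgroup $P$, let $\omega_{P/M}:N_G(P)\cap N_G(M)\to\F_p^\times$ describe the action on $P/M$. If $P\neq1$ is cyclic, put $\omega_P:=\omega_{P/\Phi(P)}$. This is a faithful character of the cyclic group $W_G(P)$, so it generates $\Hom(W_G(P),k^\times)$.

\begin{lemma}\label{lem:euler}
Let $p$ be odd and $C\in\calE_k(G)$. Let $Q\trianglelefteq P$ be $p$-subgroups with $P/Q$ elementary abelian. On $N_G(P)\cap N_G(Q)$, we have
\[\calH_C(Q)=\calH_C(P)\cdot\Tr_M\,\omega_{P/M}^{\,n_M},\qquad n_M:=\tfrac12\big(h_C(M)-h_C(P)\big),\]
where $M$ runs over the maximal subgroups of $P$ containing $Q$.
\end{lemma}
\begin{proof}
The $n_M$ are integers by Theorem \ref{thm:class}. It suffices to compare the two sides at a $p'$-element $g$. Replacing $C$ by the restriction of $C(Q)$ to $P\langle g\rangle/Q$, we may assume $Q=1$ and $G=P\rtimes\langle g\rangle$.

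Let $M<P$ be maximal and put $\omega=\omega_{P/M}$. View $A=k[P/M]$ as a permutation module for $N_G(M)$, with $N_G(M)\cap\langle g\rangle$ acting by conjugation. Over $N_G(M)/M$, it is projective and uniserial with trivial head and socle, and its radical has head $k_\omega$. So there is a complex
\[D_M=\big(A\otimes_kk_\omega\to A\to k\big)\]
in degrees $2,1,0$ whose only homology is $k_\omega$, in degree $2$. For $R\leq P$, the complex $D_M(R)$ is $D_M$ if $R\leq M$, and $k[0]$ otherwise.

Let $[M]$ be the $G$-orbit of $M$, and let $D_{[M]}$ be the tensor induction of $D_M$ to $G$. Its restriction to the Sylow subgroup $P$ is $\bigotimes_{M'\in[M]}D_{M'}$. Hence its terms are $p$-permutation modules, and it is endotrivial by Theorem \ref{thm:Mi}(a). Its h-mark at $R$ is twice the number of $M'\in[M]$ containing $R$. Moreover $D_{[M]}(P)=k[0]$, as only the term of degree $0$ survives. The homology of $D_M$ lies in even degree, so no signs arise in the K\"unneth formula. Thus the homology of $D_{[M]}$ is the tensor induction of $k_\omega$, which has character $\Tr_{M'\in[M]}\omega_{P/M'}$.

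Set $\lambda=\calH_C(P)$ and $D=k_\lambda[h_C(P)]\otimes_k\bigotimes_{[M]}D_{[M]}^{\otimes n_M}$. The functions $h_C$ and $h_D$ agree on $P$ and on its maximal subgroups. They agree everywhere by \eqref{eq:Borel} and descending induction. Since also $\calH_D(P)=\calH_C(P)$, Theorem \ref{thm:Mi}(b) gives $C\simeq D$. Comparing homology proves the formula.
\end{proof}

\begin{prop}\label{prop:coords}
Let $C\in\calE_k(G)$ and $P\in s_p(G)$. Then
\[\Psi(\calH_C)_P=\begin{cases}\calH_C(1)&\text{if }P=1,\\ \omega_P^{(h_C(P)-h_C(\Phi(P)))/2}&\text{if $p$ is odd and $P\neq1$ is cyclic},\\ 1&\text{otherwise.}\end{cases}\]
\end{prop}
\begin{proof}
The case $P=1$ is clear. Let $P\neq1$, so that $\sum_{Q\leq P}\mu(Q,P)=0$. If $p=2$, every $\calH_C(Q)$ is a restriction of $\calH_C(1)$ by Theorem \ref{thm:Mi}(d). Then \eqref{eq:tr} gives $\Psi(\calH_C)_P=\calH_C(1)^{\sum_Q\mu(Q,P)}=1$.

Let $p$ be odd. Substitute Lemma \ref{lem:euler} into the definition of $\Psi$ and apply Lemma \ref{lem:fubini}. The factors $\calH_C(P)$ cancel, leaving
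\[\Psi(\calH_C)_P=\Tr_M\,\omega_{P/M}^{\,c\,n_M},\qquad c=\sum_{\Phi(P)\leq Q\leq M}\mu(Q,P),\]
where $M$ runs over all maximal subgroups of $P$. Only the class of $c$ modulo $p-1$ matters. Let $r$ be the rank of $P/\Phi(P)$. Gaussian binomial coefficients are congruent to ordinary ones modulo $p-1$, so
\[c\equiv\sum_{j=0}^{r-1}\binom{r-1}{j}(-1)^{r-j}\pmod{p-1}.\]
This sum is $-1$ if $r=1$ and $0$ if $r\geq2$.
\end{proof}

\subsection{Existence of lifts}

It remains to find enough Borel--Smith functions. The averaging construction in the next lemma also appears in \cite{Hu26b}.

\begin{lemma}\label{lem:cyclic}
Let $p$ be odd and let $P_0\neq1$ be a cyclic $p$-subgroup. There is a Borel--Smith function $f$ with even values such that, for cyclic $P\neq1$, the difference $f(P)-f(\Phi(P))$ is $2|S|$ if $P$ is conjugate to $P_0$, and is $0$ otherwise.
\end{lemma}
\begin{proof}
For a $p$-element $x$, put $t(x)=p/(p-1)$ if $\langle x\rangle$ is conjugate to $P_0$. Put $t(x)=1$ if $\langle x\rangle$ properly contains a conjugate of $P_0$, and $t(x)=0$ otherwise. Define
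\[f(P)=\frac{2|S|}{|P|}\sum_{x\in P}t(x).\]
The sum of $t$ over the generators of any cyclic subgroup is an integer, so $f$ has even integer values. In the situation of \eqref{eq:Borel}, each element of $P\setminus Q$ lies in exactly one of the $p+1$ subgroups $M$, and each element of $Q$ lies in all of them. This gives $\sum_Mf(M)=pf(P)+f(Q)$, which is \eqref{eq:Borel}. Finally, for cyclic $P$ we have $f(P)=2|S|$ if $P$ contains a conjugate of $P_0$, and $f(P)=0$ otherwise.
\end{proof}

For $p=2$, we use Tornehave's theorem \cite{To84, Ya05}: every unit of the Burnside ring of a $2$-group has marks $Q\mapsto(-1)^{\dim V^Q}$ for some virtual real representation $V$. One can pass to stable elements using characteristic idempotents, as in \cite{RY18}. We give a direct argument instead.

\begin{lemma}\label{lem:signs}
Let $p=2$. Every element of $(B(S)^G)^\times$ has marks $(-1)^f$ for some Borel--Smith function $f$ on $s_2(G)$.
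\end{lemma}
\begin{proof}
Regard $U=(B(S)^G)^\times$ as a space of $G$-stable $\F_2$-valued functions on the subgroups of $S$. The reductions of Borel--Smith functions form a subspace $U_0\subseteq U$, by Theorems \ref{thm:BCC}, \ref{thm:Mi}(c) and \ref{thm:class}. For $a\in U$, define
\[(Ta)(Q)=\sum_{x\in[Q\backslash G/S]}a(x\inv Qx\cap S).\]
Choose a virtual real representation $V$ of $S$ with $a(Q)\equiv\dim V^Q$. By the Mackey formula, $Ta$ is the reduction of $Q\mapsto\dim(\Ind_S^GV)^Q$. So $T$ is a linear map $U\to U_0$.

Suppose $a\neq0$, and let $Q$ be minimal with $a(Q)\neq0$. As $a$ is $G$-stable, only the terms with $x\inv Qx\leq S$ contribute to $(Ta)(Q)$. Hence $(Ta)(Q)=|(G/S)^Q|\,a(Q)$. This is nonzero, because $|(G/S)^Q|\equiv[G:S]\equiv1\pmod2$. Thus $T$ is injective, and $U_0=U$ by finiteness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(b) and (c)]
Under the isomorphism of (a), the unit $\Lambda(C)$ has coordinates $\big((-1)^{h_C},\Psi(\calH_C)\big)$. Proposition \ref{prop:coords} therefore gives (c), and shows that the image of $\Lambda$ lies in the subgroup described in (b).

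For the reverse inclusion, the complexes $k_\lambda[0]$ give the factor indexed by $P=1$. By Theorem \ref{thm:class} and twisting with these complexes, every Borel--Smith function is $h_C$ for some $C$ with $\calH_C(1)=1$. If $p=2$, then $W_G(P)=1$ for cyclic $P\neq1$, and Lemma \ref{lem:signs} finishes the proof. If $p$ is odd, then $k[1]$ gives the factor $(B(S)^G)^\times=\{\pm1\}$. Lemma \ref{lem:cyclic} gives a unit whose only nontrivial coordinate is $\omega_{P_0}^{|S|}=\omega_{P_0}$. These units generate the remaining cyclic factors.
\end{proof}

\begin{corollary}
An orthogonal unit with local characters $(\rho_P)$ lifts to an endotrivial complex if and only if
\[\Tr_{\Phi(P)\leq Q\leq P}\rho_Q^{\mu(Q,P)}=1\quad\text{for every noncyclic }P\in s_p(G).\]
Moreover, $\Lambda$ is surjective if and only if $\Hom(W_G(P),k^\times)=1$ for every noncyclic $P\in s_p(G)$. In particular, $\Lambda$ is surjective for every finite group when $k=\F_2$.\qed
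\end{corollary}

\begin{example}\label{ex:frob}
Let $G=E\rtimes H$, where $E$ is an elementary abelian $p$-group and $H$ is a $p'$-group acting freely on $E\setminus\{1\}$. Then $W_G(P)\cong N_H(P)$ for $1<P\leq E$. For $G=A_4$ and $p=2$, the cokernel is $\Hom(C_3,k^\times)$, which accounts for the unliftable unit in \cite[Section 7]{Mi24}. For odd $p$ and $H=C_2$ inverting $E=C_p\times C_p$, the cokernel has order $2$, although every unit is Frobenius stable.

If $k$ contains a root of unity of prime order $\ell$, take $H=C_\ell$ and $E$ noncyclic. Then $\Lambda$ is not surjective. So $\Lambda$ is surjective for all finite groups exactly when $1$ is the only root of unity in $k$.
\end{example}

\section{Endotrivial complexes from splendid Rickard complexes}\label{sec:splendid}

Rickard \cite{Ri96} showed that the Brauer construction turns splendid equivalences into equivalences between centralizers; see \cite{BM23} for twisted diagonal vertices. We need a form of this which retains the action of the normalizer.

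Note that the fixed points of a $p$-permutation module under a normal subgroup $M$ again form a $p$-permutation module. If the module is projective over $M$, then the norm map identifies its $M$-coinvariants with its $M$-fixed points.

\begin{lemma}\label{lem:summand}
Let $M\trianglelefteq H$ and $D\in s_p(H)$. Let $A$ be a complex of $p$-permutation $kH$-modules which are projective over $M$. Then the terms of $A(D)$ are projective over $C_M(D)$, and $A(D)^{C_M(D)}$ is a direct summand of $(A^M)(D)$ as a complex of $kN_H(D)$-modules.
\end{lemma}
\begin{proof}
Put $C=C_M(D)$. For a nontrivial $p$-subgroup $R\leq C$, we have $A(D)(R)\cong A(R)(DR)=0$. This proves projectivity.

Multiplication by $\sum_{m\in M}m$ factors as $A\to A^M\hookrightarrow A$. Applying the Brauer construction gives $A(D)\to(A^M)(D)\to A(D)$. The composite is multiplication by $\sum_{m\in C}m$, because the nontrivial orbits of $D$ on $M$ contribute traces from proper subgroups of $D$. As $C$ acts trivially on the middle term, we obtain maps $A(D)_C\to(A^M)(D)\to A(D)^C$. Their composite is the norm isomorphism.
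\end{proof}

Let $Z$ be a central $p'$-subgroup of $G$, and let $e,e'\in kZ$ be the idempotents of two characters in $\Hom(Z,k^\times)$. Call a $p$-subgroup $Q$ \textit{$Z$-centric} if $C_G(Q)=Z(Q)\times Z$.

\begin{prop}\label{prop:extract}
Let $\Gamma$ be a splendid Rickard complex of $(kGe',kGe)$-bimodules. Let $D=\Delta_\varphi Q$, where $Q$ and $Q'=\varphi(Q)$ are $Z$-centric, and let $N=N_{G\times G}(D)$. Then
\[\Gamma\langle D\rangle:=\Gamma(D)^{1\times Z(Q)}\]
is either contractible or an endotrivial complex of $kN$-modules.
\end{prop}
\begin{proof}
Write $Y=\Gamma(D)$ and $X=\Gamma\langle D\rangle$. Let $G\times G\times G$ act on $A=\Gamma\otimes_k\Gamma^*$, with $(g_1,h,g_2)$ acting as $(g_1,h)\otimes(g_2,h)$. The terms of $A$ are projective over $M=1\times G\times1$, and
\[A^M\cong A_M=\Gamma\otimes_{kG}\Gamma^\circ\simeq kGe'.\]
Embed $N$ in $G\times G\times G$ by $(g,h)\mapsto(g,h,g)$. Then $A(D)\cong Y\otimes_kY^*$ and $(A^M)(D)\simeq kC_G(Q')e'$. By Lemma \ref{lem:summand}, the complex $(Y\otimes_kY^*)^{1\times C_G(Q)\times1}$ is a direct summand of $kC_G(Q')e'$ in the homotopy category of modules for the normalizer of $D$.

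Now take fixed points under $1\times1\times Z(Q')$, a normal subgroup of that normalizer, and restrict to $N$. The module $kC_G(Q')e'$ becomes the trivial module, spanned by $\sum_{z\in Z(Q')}ze'$. On $Y\otimes_kY^*$, the group $1\times Z\times1$ acts trivially and $1\times Z(Q)\times1$ acts diagonally. Since $D$ acts trivially on $Y^*$, the group $1\times1\times Z(Q')$ acts as $1\times Z(Q)$ does on the factor $Y^*$ alone. The fixed points of all these groups are therefore
\[Y^{1\times Z(Q)}\otimes_k(Y^*)^{1\times Z(Q)}\cong X\otimes_kX^*,\]
where we use that $Y$ is projective over $1\times Z(Q)$.

So $X\otimes_kX^*$ is homotopy equivalent to $k[0]$ or to $0$. In the second case $X$ is contractible, being a direct summand of $X\otimes_kX^*\otimes_kX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $C_H(V)=V$, the algebra $kH$ is a block, and $V$ is $Z$-centric for $Z=1$. If $u=\Lambda(C)$, then $\Ind_{\Delta H}^{H\times H}\Inf_G^HC$ is the required complex.

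Conversely, let $U$ be a $p$-permutation $kG$-module. Then $\Ind_{\Delta H}^{H\times H}\Inf_G^HU\cong U\otimes_kkH$, with $H\times H$ acting on $U$ through its first factor. The Brauer construction at $\Delta V$ is $U\otimes_kkV$, and its fixed points under $1\times V$ form a $k[\Delta G]$-module isomorphic to $U$. So if $\Lambda(\Gamma)=\Ind_{\Delta H}^{H\times H}\Inf_G^Hu$, the restriction of $\Gamma\langle\Delta V\rangle$ to $\Delta G\cong G$ has Lefschetz invariant $u$. As $u\neq0$, this complex is not contractible. It is endotrivial by Proposition \ref{prop:extract}.

For the last statement, take $G$ as in Example \ref{ex:frob} and $V=\F_pG$.
\end{proof}

\section{Not all $p$-permutation equivalent blocks are splendidly equivalent}\label{sec:blocks}

In this section, $k$ is algebraically closed of characteristic $2$. We identify $\F_4^\times$ with the cube roots of unity in $k$ and in $\calO$.

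Let $L=\GL_3(4)$ and $L_0=\SL_3(4)$, and let $Z\leq L_0$ be the group of scalar matrices. Let $\theta$ be the character of $Z$ sending a scalar matrix to its scalar, and let $e,e'\in kZ$ be the idempotents of $\theta,\theta^2$. Write $F=\mathrm{A\Gamma L}_1(8)=V\rtimes(C_7\rtimes C_3)$ with $V\cong C_2^3$, and put $F_0=\ker\pi=V\rtimes C_7$. The group $G$ of Theorem \ref{thm:C} contains $L_0\times F_0$ as a normal subgroup of index $3$. It has the Sylow $2$-subgroup $S=S_0\times V$, where $S_0$ is the group of upper unitriangular matrices, and $C_G(S)=Z(S)\times Z$.

The algebra $kL_0e$ is a block of full defect \cite{Hum71}, and $kF_0$ is a block since $C_{F_0}(V)=V$. So every block of $kGe$ has defect group $S$. As $kC_G(S)e$ is local, Brauer's first main theorem shows that $kGe$ is a block. The same holds for $kGe'$. These are the two blocks of Theorem \ref{thm:C}.

\subsection{A unit modulo projectives for $\GL_3(4)$}

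Let $U=\F_4^3$. The stabilizer of a complete flag in $U$ acts on the successive quotients by characters $a,b,c$, starting with the line. For a $2$-subgroup $P\neq1$ of $L$, there are four possibilities for the fixed space $U^P$ and the commutator space $[U,P]$. We define a character $\nu_P:N_L(P)\to\F_4^\times$ in each case.
\[\begin{array}{c|l|l}
\text{type}&\text{configuration}&\nu_P\\\hline
\mathrm{I}&[U,P]\text{ is a line in the plane }U^P&b\\
\mathrm{II}&[U,P]=U^P\text{ is a line}&a\text{, the action on }U^P\\
\mathrm{III}&[U,P]=U^P\text{ is a plane}&c\text{, the action on }U/U^P\\
\mathrm{IV}&U^P\text{ is a line in the plane }[U,P]&ac/b
\end{array}\]
The family $(\nu_P)$ is $L$-stable, and every $\nu_P$ restricts to $\theta$ on $Z$.

\begin{lemma}\label{lem:nu}
If $P\neq1$ and $x\in N_L(P)$, then $\nu_P(x)=\nu_{P\langle x_2\rangle}(x)$.
\end{lemma}
\begin{proof}
Put $P'=P\langle x_2\rangle$. We may evaluate at the odd part $g$ of $x$, which is semisimple and commutes with $x_2$. If $U^{P'}\neq U^P$, then $x_2$ acts nontrivially on the plane $U^P$, so $g$ is a scalar on it. Likewise, if $[U,P']\neq[U,P]$, then $g$ is a scalar on the plane $U/[U,P]$.

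If neither subspace changes, then $\nu_P(g)=\nu_{P'}(g)$ by definition. If only the fixed space changes, the type passes from I to II or from III to IV, and $a(g)=b(g)$. If only the commutator space changes, the type passes from I to III or from II to IV, and $b(g)=c(g)$. If both change, then $P$ has type I and $g$ is a scalar on $U$. The values agree in each case.
\end{proof}

A singular element $x\in L$ has a unique repeated eigenvalue $z$, and is of one of three kinds:
\begin{enumerate}[label=(\arabic*)]
\item $z$ times a transvection;
\item $z$ times a regular unipotent element;
\item an element with eigenvalues $z,z,zt$, where $t=\det x\neq1$, whose $2$-part is a transvection.
\end{enumerate}
In every case, $\nu(x):=\nu_{\langle x_2\rangle}(x)=z\det x$.

We take the irreducible characters $\chi$ of $L$ lying over $\theta$ from Steinberg's table \cite{St51}, using $1+t+t^2=0$. The values $\chi(x)/z$ on the three kinds of singular elements are as follows. In each of the first three rows, $i$ takes the three values modulo $3$ equally often.
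\begin{equation}\label{eq:table}
\begin{array}{c|c|ccc}
\chi(1)&\text{number}&(1)&(2)&(3)\\\hline
21&3&5&1&-t^i\\
84&3&4&0&t^i\\
63&6&-1&-1&-t^i\\
45&7&-3&1&0
\end{array}
\end{equation}
As a check, the squares of the degrees add up to $60480=|L|/3$.

\begin{lemma}\label{lem:w}
There is an element $w\in T(kL)$ with $ew=w$ such that the character $\chi_w$ of $w$ equals $\nu$ on singular elements, and $ww^*-1$ is a virtual projective module.
\end{lemma}
\begin{proof}
Let $\chi_1$ be the negative of a character of degree $63$ with $i=1$ in \eqref{eq:table}. It equals $\nu$ on singular elements. Put $\chi_P=\nu_P$ for $P\neq1$. The tuple $(\chi_P)$ is coherent by Lemma \ref{lem:nu}, so Theorem \ref{thm:BCA} provides $w$. Every $\chi_P$ lies over $\theta$, so $ew=w$. The characters of $(ww^*-1)(P)$ vanish for all $P\neq1$, so $ww^*-1$ is a virtual projective module.
\end{proof}

\subsection{The $2$-permutation equivalence}

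Following the method of Marcus \cite{Ma96}, we work over the group
\[\calD=\{(g,h)\in L\times L\mid\det g=\det h\}.\]
We consider $2$-permutation $k\calD$-modules which, as $(kL_0,kL_0)$-bimodules, are projective on each side. For two such modules, $X*Y:=X\otimes_{kL_0}Y$ is another. Here $(g,g'')$ acts as $(g,g')\otimes(g',g'')$, for any $g'$ of the same determinant. If $X$ or $Y$ is projective, then so is $X*Y$, as one checks on the subgroup $L_0\times L_0$ of odd index.

For a $kL$-module $W$, put $J(W)=\Ind_{\Delta L}^{\calD}W\cong W\otimes_kkL_0$, where $(g,h)$ acts on $W$ as $g$. Then $J(W)*J(W')\cong J(W\otimes_kW')$ and $J(W)^\circ\cong J(W^*)$. Since $Z$ acts on $w$ by $\theta$, we have $J(w)e=e'J(w)$.

\begin{prop}\label{prop:graded}
There is a virtual module $\gamma_0=e'\gamma_0e\in T(k\calD)$, with constituents projective on each side, such that $\gamma_0*\gamma_0^\circ=[kL_0e']$ and $\gamma_0^\circ*\gamma_0=[kL_0e]$.
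\end{prop}
\begin{proof}
Let $\phi$ run over the irreducible characters of $L_0$ lying over $\theta$. We attach to each $\phi$ a function $\chi_\phi$ on $L$ such that $\chi_\phi(x)/z$ is real for every singular $x$.

If $\phi$ extends to $L$, let $\chi_\phi$ be an extension with this property. One exists by \eqref{eq:table}, since multiplication by $\det$ raises $i$ by $1$. Otherwise, the $L$-orbit of $\phi$ has length $3$, and we let $\chi_\phi$ be $\phi$ extended by zero. Every unipotent element of $L$ is $L$-conjugate into $\GL_3(2)$, so it is $L_0$-conjugate to its inverse. Hence $\phi$ is real on unipotent elements, as required.

Put $\chi'_\phi=\overline{\chi_\phi}\cdot\det$. Since $z^{-2}=z$, we have
\begin{equation}\label{eq:chi'}
\chi'_\phi(x)=\nu(x)\chi_\phi(x)\quad\text{for all singular }x\in L.
\end{equation}
Define three functions on $\calD$:
\[\tau(g,h)=\sum_\phi\chi_\phi(g)\overline{\chi_\phi(h)},\qquad
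\eta(g,h)=\sum_\phi\chi'_\phi(g)\overline{\chi_\phi(h)},\qquad
\tau'(g,h)=\sum_\phi\chi'_\phi(g)\overline{\chi'_\phi(h)}.\]
In each sum, an extendible $\phi$ contributes the restriction of a character of $L\times L$. An orbit of length $3$ contributes a character induced from $L_0\times L_0$. So all three functions are characters of $\calD$, and $\tau,\tau'$ are those of $KL_0e$ and $KL_0e'$.

We have $\eta*\eta^\circ=\tau'$ and $\eta^\circ*\eta=\tau$. Indeed, the contributions of different orbits multiply to zero. For an extendible $\phi$, the identities follow because $E^*\otimes_{KL_0}E$ is the trivial $L/L_0$-module for a $KL$-module $E$ that is irreducible over $L_0$. For an orbit of length $3$, each product has three irreducible summands over $L_0\times L_0$, which $\calD$ permutes transitively. It is thus induced from one of them, and equals the corresponding term of $\tau'$ or $\tau$.

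The character of $J(w)e$ is $\chi_w(g)\tau(g,h)$. We claim that it agrees with $\eta$ at every singular $(g,h)\in\calD$. If $g$ is singular, this follows from \eqref{eq:chi'} and Lemma \ref{lem:w}. Otherwise, the $2$-part of $(g,h)$ is $(1,h_2)\neq1$, which acts freely on $L_0$. So $\tau(g,h)=\tau'(g,h)=0$ by \eqref{eq:coh}. Then \eqref{eq:chi'} gives $\eta(g,h)=\nu(h)\tau'(g,h)=0$, proving the claim.

Hence there is a virtual projective module $y=e'ye$ such that $\gamma_0:=J(w)e+y$ has character $\eta$. Modulo virtual projectives, Lemma \ref{lem:w} gives
\[\gamma_0*\gamma_0^\circ\equiv J(ww^*)e'\equiv[kL_0e'].\]
Both ends have character $\tau'$, so they are equal. The other identity is proved in the same way.
\end{proof}

\begin{corollary}\label{cor:pperm}
The blocks $kGe$ and $kGe'$ are $2$-permutation equivalent.
\end{corollary}
\begin{proof}
The subgroup $\calD_G=(L_0\times L_0)\Delta G$ of $G\times G$ consists of the pairs $((g,y),(h,y))$, and it maps onto $\calD$. For a $k\calD$-module $X$, put $I(X)=\Ind_{\calD_G}^{G\times G}\Inf_{\calD}^{\calD_G}X$. As a left module this is $kG\otimes_{kL_0}X$, and as a right module it is $X\otimes_{kL_0}kG$. So $I$ preserves projectivity on each side, and it preserves $2$-permutation modules. We have
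\[I(X)\otimes_{kG}I(Y)\cong I(X*Y),\qquad I(X^\circ)\cong I(X)^\circ,\qquad I(kL_0)\cong kG;\]
see \cite{Ma96} or \cite[Section 6]{BP20}. Also, $I$ commutes with multiplication by $e$ and $e'$ on either side. Thus $I(\gamma_0)$ is a $2$-permutation equivalence.
\end{proof}

\subsection{There is no splendid Rickard equivalence}

Let $Q_1,Q_2\leq S_0$ be the unipotent radicals of the stabilizers of the standard line and the standard plane, and put $R_i=Q_i\times V$. Every involution of $S_0$ lies in $Q_1$ or $Q_2$. So $R_1$ and $R_2$ are the only maximal elementary abelian subgroups of $S$. Both are $Z$-centric, and both are normal in $N_G(S)$.

We regard characters of subgroups of $L$ as characters of their preimages in $G$. Then $\alpha_1:=a$ is a character of $N_G(R_1)$ and $\alpha_2:=c$ is a character of $N_G(R_2)$. Both restrict to $\theta$ on $Z$. Since $[F,F_0]=F_0$ and $\SL_2(4)$ is perfect, $\Hom(N_G(R_i),k^\times)$ is generated by $\alpha_i$ and $\det$. The characters which are trivial on $Z$ are therefore the powers of $\det$.

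On $N_G(S)$, put $\xi_1=c/b$ and $\xi_2=a/b$. These are independent characters of order $3$, and
\[\ker\xi_i=C_{N_G(S)}(S/R_i),\qquad\xi_1\xi_2=\det,\qquad\xi_2/\xi_1=\alpha_1/\alpha_2.\]

\begin{proof}[Proof of Theorem \ref{thm:C}]
In view of Corollary \ref{cor:pperm}, it remains to rule out a splendid Rickard complex $\Gamma$ of $(kGe',kGe)$-bimodules. Suppose one exists.

Apply Theorem \ref{thm:BP} to $\Lambda(\Gamma)$. After conjugating, we obtain $\varphi\in\Aut(S)$ such that $\Gamma(\Delta_\varphi S)$ is not contractible. We have $\varphi(R_i)=R_{\sigma(i)}$ for a permutation $\sigma$ of $\{1,2\}$. Put
\[D=\Delta_\varphi S,\qquad D_i=\Delta_\varphi R_i,\qquad N=N_{G\times G}(D),\qquad N_i=N_{G\times G}(D_i),\]
so that $N\leq N_1\cap N_2$. For $Q\in\{S,R_1,R_2\}$, the algebras $kC_G(Q)e$ and $kC_G(Q)e'$ are blocks. So the automorphism group of $Q$ in either fusion system is $N_G(Q)/C_G(Q)$. Since $\varphi$ preserves fusion, $N$ projects onto $N_G(S)$ in both coordinates, and $N_i$ projects onto $N_G(R_i)$ in the second.

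\textit{Step 1: the action of $\varphi$ on characters.} The group $N$ defines an automorphism $hSZ\mapsto gSZ$ of $N_G(S)/SZ$, where $(g,h)\in N$. This quotient has a unique subgroup of order $7$, and the conjugation action of $h$ on that subgroup determines $\det h$. Hence $\det g=\det h$ for all $(g,h)\in N$.

Also, $g$ centralizes $S/R_{\sigma(i)}$ if and only if $h$ centralizes $S/R_i$. So $\xi_{\sigma(i)}(g)=\xi_i(h)^{s_i}$ on $N$, for fixed signs $s_i$. Comparing determinants gives $\xi_1^{s_1}\xi_2^{s_2}=\xi_1\xi_2$, so $s_1=s_2=1$. Consequently,
\begin{equation}\label{eq:rigid}
(\alpha_{\sigma(1)}/\alpha_{\sigma(2)})(g)=(\alpha_1/\alpha_2)(h)\quad\text{for all }(g,h)\in N.
\end{equation}

\textit{Step 2: three endotrivial complexes.} Let $X=\Gamma\langle D\rangle$ and $X_i=\Gamma\langle D_i\rangle$. The terms of $\Gamma(D)$ are projective $k[N/D]$-modules, because no larger $2$-subgroup is twisted diagonal. As $\Gamma(D)$ is not contractible, it is not acyclic. Its terms are free over $1\times Z(S)$, so $X$ is not acyclic either, by Nakayama's lemma.

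Apply Lemma \ref{lem:summand} to the complex $\Gamma(D_i)$, the group $N_i$, its normal subgroup $1\times R_i$, and the subgroup $D$. Since $C_{1\times R_i}(D)=1\times Z(S)$, we find that $X$ is a direct summand of $X_i(D)$ as a complex of $kN$-modules. So $X_i$ is not contractible, and it is endotrivial by Proposition \ref{prop:extract}. Thus $X_i(D)$ has one-dimensional homology, which must be the homology of $X$.

Put $\kappa_i=\calH_{X_i}(1)\in\Hom(N_i,k^\times)$. As $p=2$, Theorem \ref{thm:Mi}(d) gives $\calH_{X_i}(D)=\kappa_i|_N$. Therefore
\begin{equation}\label{eq:glue}
\kappa_1|_N=\kappa_2|_N.
\end{equation}

\textit{Step 3: the contradiction.} An element $(z,z')\in Z\times Z$ acts on $\Gamma$ as $\theta(z)^2\theta(z')\inv$. So the character $(g,h)\mapsto\kappa_i(g,h)\,\alpha_{\sigma(i)}(g)^{-2}\alpha_i(h)$ of $N_i$ is trivial on $Z\times Z$, and hence on $C_G(R_{\sigma(i)})\times C_G(R_i)$. It therefore factors through the second projection onto $N_G(R_i)/C_G(R_i)$. This gives integers $j_i$ with
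\[\kappa_i(g,h)=\alpha_{\sigma(i)}(g)^2\,\alpha_i(h)\inv\,(\det h)^{j_i}.\]
Combining this with \eqref{eq:rigid} and \eqref{eq:glue}, we obtain $a/c=\det^{\,j_2-j_1}$ on $N_G(S)$. But if $\zeta$ generates $\F_4^\times$, the element $(\operatorname{diag}(1,\zeta,\zeta^2),1)\in N_G(S)$ has determinant $1$, while $a/c$ takes the value $\zeta$ on it. This is a contradiction.
\end{proof}

\begin{remark}
The factor $F$ serves only to make Step 1 work. The corresponding two blocks of $L$ itself are exchanged by the field automorphism, which inverts $\det$. No automorphism of $C_7\rtimes C_3$ inverts its quotient of order $3$, so that symmetry is lost in $G$. The $2$-permutation equivalence survives because coherence allows $\nu_{Q_1}=a$ and $\nu_{Q_2}=c$ to differ on $N_L(S_0)$, whereas \eqref{eq:glue} allows no such difference.
\end{remark}

\end{document}
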